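\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{\it Definition}[section]

\numberwithin{equation}{section}
\begin{document}
\title{Crofton formulae for products by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Akhiezer and Kazarnovskii that
Crofton densities are normal and multiply under products of Crofton data.
The method is to linearize the incidence relation at a point. This yields
a translation invariant measure on affine subspaces of the tangent space,
and the construction commutes with products.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider a family of submanifolds $Y_\gamma$ of codimension $n$ in a manifold $Y$,
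whose parameter $\gamma$ runs over a manifold $\Gamma$ with a measure $\mu$.
D.\,Akhiezer and B.\,Kazarnovskii \cite{AK} call the triple $\{Y,\Gamma,\mu\}$
{\it Crofton data}. We keep their assumptions throughout. Thus the incidence set
$X$ of pairs $(y,\gamma)$ with $y\in Y_\gamma$ is a submanifold of $Y\times\Gamma$,
its projections $p:X\to Y$ and $q:X\to\Gamma$ are locally trivial bundles, the fibers
of $p$ are compact, and $\mu$ has a smooth positive density $\Phi$.
The {\it Crofton density} $\Omega=p_*q^*\Phi$ counts intersection points on average:
\begin{equation}\label{crofton}
\mathfrak M(M):=\int_\Gamma \#(M\cap Y_\gamma)\,d\mu=\int_M\Omega
\end{equation}
for every $n$-dimensional submanifold $M\subset Y$, see \cite{PF}.

The main result of \cite{AK} expresses the Crofton density of a product of Crofton data
through those of the factors. It is formulated in the ring of {\it normal densities},
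introduced in \cite{AK18}. A density is normal if, on each tangent space, it comes from a
translation invariant measure on affine subspaces. Two such measures are multiplied by
intersecting the subspaces, see Sect.\,\ref{preliminaries}.
Our aim is a simpler proof of this result, which consists of the following two theorems.

\begin{theorem}[\cite{AK}]\label{density}
The Crofton density $\Omega$ is normal, and so is its pull-back $f^*\Omega$ under any smooth
map $f:Z\to Y$. In particular, the restrictions of $\Omega$ to submanifolds are normal.
\end{theorem}

\begin{theorem}[\cite{AK}]\label{product}
Let $\{Y_i,\Gamma_i,\mu_i\}$, $i=1,2$, be Crofton data of codimensions $n_i$ with Crofton
densities $\Omega_i$, and let $\pi_i:Y_1\times Y_2\to Y_i$ be the projections. Then
$\{Y_1\times Y_2,\Gamma_1\times\Gamma_2,\mu_1\times\mu_2\}$ has Crofton density
$$\Omega=\pi_1^*\Omega_1\cdot\pi_2^*\Omega_2 .$$
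On any submanifold $M\subset Y_1\times Y_2$ the densities
$\Omega_{M,i}=(\pi_i^*\Omega_i)\vert_M$ are normal. If $\dim M=n_1+n_2$, then
$$\int_{\Gamma_1\times\Gamma_2}\#\bigl(M\cap(Y_{\gamma_1}\times Y_{\gamma_2})\bigr)\,
d\mu_1\,d\mu_2=\int_M\Omega_{M,1}\cdot\Omega_{M,2}.$$
\end{theorem}

The proofs occupy Sect.\,\ref{linear} and Sect.\,\ref{prod}. The idea is to linearize the
Crofton data at a point $y$. The parameters of the submanifolds passing through $y$ form a
submanifold $F_y\subset\Gamma$. We replace $Y$ by $T_yY$, $\Gamma$ by the normal bundle $N$ of
$F_y$, and $X$ by its tangent spaces. The outcome is a family of affine subspaces of $T_yY$
parametrized by $N$. A translation of $T_yY$ merely shifts each fiber of $N$, and this gives
Theorem\,\ref{density}. The normal bundle of a product is the product of the normal bundles,
and this gives Theorem\,\ref{product}.

The proof in \cite{AK}, which first appeared in \cite{AK19}, goes through decomposable
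exterior forms and their contractions. A measure is attached to each such form and is shown to
depend continuously on it. These measures are then integrated along the fibers of $p$.
The passage to $M$ relies on the pull-back of normal measures and its multiplicativity,
developed in \cite{AK18} with separate arguments for non-transversal subspaces.
For $Y$ itself we arrive at the same measure, but in one step, as the image of a measure
on $N$. The same step works on $M$. We therefore need no decomposable forms, no limits or
integrals of measures, and no theory of pull-backs.

For translation invariant families of hyperplanes, B.\,Kazarnovskii \cite{Ka} read the product
formula off the definition of the ring. Linearization makes this possible for all Crofton data.
Related product theorems, stated in terms of zonoids, are known for zero sets of random fields
\cite{MS} and for compact homogeneous spaces \cite{BBLM2}. They rest on the zonoid algebra of
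\cite{BBLM}, combined with Kac--Rice or kinematic formulae. It is pointed out in \cite{BBLM}
that linear maps are easier to handle when a zonoid is given by a random vector rather than by a
measure on the sphere. We use the parameter space $N$ in the same spirit.

In Sect.\,\ref{mixed} we also recover the Riemannian form of the product theorem. There, the
mean value of a Gaussian determinant replaces the cosine transform and the mixed volumes of convex
bodies used in \cite{AK}. The link between such determinants and mixed volumes of ellipsoids is
known, see \cite{ZK}. Write ${\rm v}_k$ for the volume of the $k$-dimensional unit ball.

\begin{theorem}[\cite{AK}]\label{riemann}
Suppose that the Crofton data $\{Y_i,\Gamma_i,\mu_i\}$, $i=1,\ldots,m$, have Crofton densities
$C_i\,{\rm vol}_{n_i,g_i}$, where $C_i$ are constants and $g_i$ are Riemannian metrics.
Let $M\subset Y_1\times\ldots\times Y_m$ be a submanifold of dimension $n=n_1+\ldots+n_m$.
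Then, for the product data,
$$\mathfrak M(M)=n!\,{\rm v}_n\cdot\prod_{i=1}^m\frac{C_i}{n_i!\,{\rm v}_{n_i}}
\cdot{\rm vol}_{g^*}(M).$$
Here ${\rm vol}_{g^*}$ is the mixed Riemannian volume for the $n$-tuple $g^*$ in which the
pull-back $g_i^*$ of $g_i$ to $M$ is repeated $n_i$ times.
\end{theorem}

\noindent
Sect.\,\ref{examples} illustrates the construction on Euclidean spaces and spheres.

\section{Preliminaries}\label{preliminaries}

This section recalls the definitions that enter the statements. Manifolds are smooth and
second countable. For a real vector space $V$ of finite dimension we write:

- ${\rm AGr}^n(V)$ for the manifold of affine subspaces of codimension $n$
(it is empty if $n>\dim V$);

- ${\mathcal J}_K$ for the set of those $G\in{\rm AGr}^n(V)$ which meet $K\subset V$;

- $\Pi_\xi$ for the parallelotope with edges $\xi_1,\ldots,\xi_n\in V$.

\medskip
\noindent
{\it Normal measures.}
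A {\it normal measure} is a translation invariant Borel measure on ${\rm AGr}^n(V)$, finite on
compact sets. Signed measures are allowed, but ours will all be non-negative.
The product of normal measures $\nu_i$ on ${\rm AGr}^{n_i}(V)$, $i=1,2$, is defined on Borel sets
$B\subset{\rm AGr}^{n_1+n_2}(V)$ by
\begin{equation}\label{defprod}
(\nu_1\cdot\nu_2)(B)=(\nu_1\times\nu_2)\{(G_1,G_2)\mid G_1\cap G_2\in B\}.
\end{equation}

\medskip
\noindent
{\it Normal densities.}
An $n$-density on a manifold is a continuous function $\delta$ of a decomposable tangent
$n$-vector, satisfying $\delta(t\xi)=|t|\,\delta(\xi)$. It is {\it normal} if on each tangent
space it has the form
$$\chi(\nu):\ \xi_1\wedge\ldots\wedge\xi_n\mapsto\nu({\mathcal J}_{\Pi_\xi})$$
for some normal measure $\nu$. Normal densities are multiplied pointwise by the rule
\begin{equation}\label{defring}
\chi(\nu_1)\cdot\chi(\nu_2)=\chi(\nu_1\cdot\nu_2).
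\end{equation}
The right-hand side depends only on $\chi(\nu_1)$ and $\chi(\nu_2)$, and one obtains a commutative
ring, see \cite{AK18}, Sect.\,3.1. This is needed to give meaning to the statements, and nothing else
about the ring is used. Our product identity will be proved for the measures themselves.

\medskip
\noindent
{\it The Crofton density.}
For $y\in Y$ put $F_y=\{\gamma\in\Gamma\mid y\in Y_\gamma\}$, so that $p^{-1}(y)=\{y\}\times F_y$.
Since $\dim X=\dim Y+\dim\Gamma-n$, this is a compact submanifold of codimension $n$ in $\Gamma$.
Given $\eta_1,\ldots,\eta_n\in T_yY$, choose at each $\gamma\in F_y$ vectors $w_j\in T_\gamma\Gamma$
with $(\eta_j,w_j)\in T_{(y,\gamma)}X$. The definition of $\Omega=p_*q^*\Phi$ reads
\begin{equation}\label{defomega}
\Omega_y(\eta_1\wedge\ldots\wedge\eta_n)=\int_{F_y}\Phi(w_1\wedge\ldots\wedge w_n\wedge\,\cdot\,).
\end{equation}
The integrand is a top-order density on $F_y$. It does not depend on the choice of $w_j$, because
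these vectors are unique modulo $T_\gamma F_y$. As $p$ is locally trivial with compact fibers,
$\Omega$ is continuous.

Formula (\ref{crofton}) holds because both sides equal $\int_{p^{-1}(M)}q^*\Phi$. For the left-hand
side this is the area formula for $q:p^{-1}(M)\to\Gamma$, a map between manifolds of equal dimension.
For the right-hand side it is Fubini's theorem for $p$.

\section{Linearization and normal densities}\label{linear}

Here we construct the measure behind Theorem\,\ref{density}. Fix a point $y\in Y$ and an arbitrary
linear map $\varphi:V\to T_yY$.

{\it The parameter space.}
Choose a Riemannian metric on $\Gamma$, and let $\rho$ be the ratio of $\Phi$ to the Riemannian
volume density. Let $N$ be the normal bundle of $F_y$. Its points are pairs $(\gamma,c)$, where
$\gamma\in F_y$ and $c$ lies in the $n$-dimensional Euclidean space $N_\gamma=(T_\gamma F_y)^\perp$.
Equip $N$ with the measure
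$$d\lambda=\rho(\gamma)\,d\gamma\,dc,$$
where $d\gamma$ is the Riemannian measure on $F_y$ and $dc$ is the Lebesgue measure on $N_\gamma$.

{\it The linearized family.}
By analogy with $Y_\gamma=\{y\mid(y,\gamma)\in X\}$, put
\begin{equation}\label{flat}
H(\gamma,c)=\{v\in V\mid(\varphi v,c)\in T_{(y,\gamma)}X\},\qquad(\gamma,c)\in N.
\end{equation}
The map $dp:T_{(y,\gamma)}X\to T_yY$ is onto and has kernel $0\oplus T_\gamma F_y$. Hence for each
$v\in V$ there is exactly one $c\in N_\gamma$ with $(\varphi v,c)\in T_{(y,\gamma)}X$. Call it
$A_\gamma v$. The map $A_\gamma:V\to N_\gamma$ is linear and depends smoothly on $\gamma$, and
$H(\gamma,c)$ is the solution set of the system $A_\gamma v=c$ of $n$ linear equations.

Thus $H(\gamma,c)$ belongs to ${\rm AGr}^n(V)$ exactly when $A_\gamma$ is onto. This condition
defines an open subset of $N$, on which $H$ is continuous. So the formula
\begin{equation}\label{measure}
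\nu(B)=\lambda\{s\in N\mid H(s)\in B\}
\end{equation}
defines a Borel measure on ${\rm AGr}^n(V)$.

\begin{proposition}\label{normal}
The measure $\nu$ is normal, and $\chi(\nu)=\varphi^*\Omega_y$.
\end{proposition}

\noindent
{\it Proof of Theorem\,\ref{density}.}
For $z\in Z$ apply Prop.\,\ref{normal} to $y=f(z)$ and $\varphi=df_z$.
\hfill$\square$

\medskip
\noindent
{\it Proof of Prop.\,\ref{normal}.}
We have $H(\gamma,c)+v=H(\gamma,c+A_\gamma v)$, and the shift
$(\gamma,c)\mapsto(\gamma,c+A_\gamma v)$ preserves $\lambda$. Hence $\nu$ is translation invariant.

The set $H(\gamma,c)$ meets a compact set $K\subset V$ if and only if $c\in A_\gamma K$. Therefore
\begin{equation}\label{hit}
\nu({\mathcal J}_K)=\int_{F_y}{\rm vol}_n(A_\gamma K)\,\rho(\gamma)\,d\gamma ,
\end{equation}
where the points $\gamma$ at which $A_\gamma$ is not onto contribute to neither side.
The integral is finite because $F_y$ is compact. Any compact subset of ${\rm AGr}^n(V)$ lies in
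${\mathcal J}_K$ for a large ball $K$, so $\nu$ is normal.

Now take $K=\Pi_\xi$. If $e_1,\ldots,e_k$ is an orthonormal basis of $T_\gamma F_y$, then
$${\rm vol}_n(A_\gamma\Pi_\xi)\,\rho(\gamma)=
\Phi(A_\gamma\xi_1\wedge\ldots\wedge A_\gamma\xi_n\wedge e_1\wedge\ldots\wedge e_k),$$
since the vectors $A_\gamma\xi_j$ are orthogonal to $F_y$. So the integral (\ref{hit}) is the
integral (\ref{defomega}) with $\eta_j=\varphi\xi_j$ and $w_j=A_\gamma\xi_j$.
\hfill$\square$

\section{Product theorem}\label{prod}

Let $\{Y,\Gamma,\mu\}$ be the product of two Crofton data. Objects attached to the factors carry
the index $i=1,2$. Up to the order of coordinates, $X=X_1\times X_2$, $p=p_1\times p_2$ and
$q=q_1\times q_2$, so the product satisfies the assumptions of Sect.\,\ref{intro}.
Choose Riemannian metrics on $\Gamma_1$ and $\Gamma_2$, and give $\Gamma$ the product metric.
Fix $y=(y_1,y_2)$ and a linear map
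$$\varphi=(\varphi_1,\varphi_2):V\to T_{y_1}Y_1\oplus T_{y_2}Y_2 .$$
Let $\nu,\nu_1,\nu_2$ be the measures (\ref{measure}) built from $\varphi,\varphi_1,\varphi_2$.
All three are measures on affine subspaces of the same space $V$.

\begin{proposition}\label{mult}
One has $\nu=\nu_1\cdot\nu_2$.
\end{proposition}

\noindent
{\it Proof of Theorem\,\ref{product}.}
Let $f=(f_1,f_2):Z\to Y_1\times Y_2$ be a smooth map. At each $z\in Z$ take $\varphi=df_z$ and apply
$\chi$ to the equality of Prop.\,\ref{mult}. By Prop.\,\ref{normal} and (\ref{defring}), the
densities $f_i^*\Omega_i$ are normal and
\begin{equation}\label{pull}
f^*\Omega=f_1^*\Omega_1\cdot f_2^*\Omega_2 .
\end{equation}
For the identity map this is the first assertion. For the inclusion of $M$ it says that
$\Omega\vert_M=\Omega_{M,1}\cdot\Omega_{M,2}$, and the integral formula follows from (\ref{crofton}).
\hfill$\square$

\medskip
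\noindent
{\it Proof of Prop.\,\ref{mult}.}
Since $F_y=F_{y_1}\times F_{y_2}$ and $\rho=\rho_1\rho_2$, we have $N=N_1\times N_2$ and
$\lambda=\lambda_1\times\lambda_2$. A vector is tangent to $X_1\times X_2$ if and only if its
components are tangent to $X_1$ and $X_2$. So (\ref{flat}) gives
$$H(s_1,s_2)=H_1(s_1)\cap H_2(s_2),\qquad s_i\in N_i .$$
Each $H_i(s_i)$ is given by $n_i$ linear equations. Hence the intersection can belong to
${\rm AGr}^{n_1+n_2}(V)$ only if $H_i(s_i)\in{\rm AGr}^{n_i}(V)$ for both $i$. On the set of such
$s_i$ the map $H_i$ carries $\lambda_i$ to $\nu_i$. Therefore, for a Borel set
$B\subset{\rm AGr}^{n_1+n_2}(V)$,
\begin{align*}
\nu(B)&=(\lambda_1\times\lambda_2)\{(s_1,s_2)\mid H_1(s_1)\cap H_2(s_2)\in B\}\\
&=(\nu_1\times\nu_2)\{(G_1,G_2)\mid G_1\cap G_2\in B\},
\end{align*}
which is $(\nu_1\cdot\nu_2)(B)$ by (\ref{defprod}).
\hfill$\square$

\medskip
\noindent
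By induction, Prop.\,\ref{mult} and formula (\ref{pull}) hold for any number of factors.

\section{Mixed Riemannian volume}\label{mixed}

We now deduce Theorem\,\ref{riemann}. For a non-negative quadratic form $g$ on the tangent bundle
of a manifold, let ${\rm vol}_{k,g}(\xi_1\wedge\ldots\wedge\xi_k)$ be the square root of the Gram
determinant of $\xi_1,\ldots,\xi_k$ with respect to $g$. The next lemma is proved in \cite{AK} by
convex geometry. We obtain it by applying the product theorem to hyperplanes.

\begin{lemma}\label{power}
The densities ${\rm vol}_{k,g}$ are normal, and
$${\rm vol}_{k,g}=\frac{2^k}{k!\,{\rm v}_k}\,{\rm vol}_{1,g}^k .$$
\end{lemma}

\begin{proof}
On a tangent space $V$ write $g(v)=|\varphi v|^2$, where $\varphi:V\to{\mathbb R}^d$ is linear.
Consider the Crofton data formed by the hyperplanes $\langle a,y\rangle=c$ in ${\mathbb R}^d$, with
$(a,c)\in\Gamma=S^{d-1}\times{\mathbb R}$ and $d\mu=\rho\,da\,dc$. Using polar coordinates, choose the
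constant $\rho$ so that $\int_{S^{d-1}}u\,\rho\,da$ is the mean of $u$ under the standard Gaussian law,
for every continuous $u$ on ${\mathbb R}^d$ which is positively homogeneous of degree $1$.

At $y=0$ we have $F_0=S^{d-1}\times\{0\}$ and $A_av=\langle a,\varphi v\rangle$. Put
$\delta=\varphi^*\Omega_0$. Apply Prop.\,\ref{mult} and (\ref{hit}) to the product of $k$ copies of
these data and to the map $(\varphi,\ldots,\varphi)$. For $\xi=\xi_1\wedge\ldots\wedge\xi_k$ we get
$$\delta^k(\xi)={\mathbb E}\,\bigl|\det\bigl(\langle a_i,\varphi\xi_j\rangle\bigr)\bigr|
=\kappa_k\,{\rm vol}_{k,g}(\xi).$$
Here $a_1,\ldots,a_k$ are independent standard Gaussian vectors, and $\kappa_k$ is the mean absolute
determinant of a $k\times k$ matrix with independent standard Gaussian entries. The second equality
is trivial if the vectors $\varphi\xi_j$ are dependent. Otherwise it follows by expanding them in an
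orthonormal basis of their span. Thus ${\rm vol}_{k,g}$ is normal and
$\kappa_k\,{\rm vol}_{k,g}=\kappa_1^k\,{\rm vol}_{1,g}^k$.

The absolute determinant is the product of the distances from each row to the span of the preceding
rows. Hence $\kappa_k=r_1\cdots r_k$, where $r_j$ is the mean length of a standard Gaussian vector in
${\mathbb R}^j$. The sphere $S^{j-1}$ has area $j{\rm v}_j$, and the integral of $|x_1|$ over it is
$2{\rm v}_{j-1}$. Computing the Gaussian mean of $|x_1|$ in polar coordinates, we find
$\kappa_1=r_j\cdot2{\rm v}_{j-1}/(j{\rm v}_j)$. Multiplying over $j$ gives
$\kappa_k=\kappa_1^k\,k!\,{\rm v}_k/2^k$.
\end{proof}

\begin{definition}[\cite{AK}]\label{defmixed}
For an $n$-tuple $h=(h_1,\ldots,h_n)$ of non-negative quadratic forms on a manifold $M$ of
dimension $n$, the mixed Riemannian volume is
$${\rm vol}_h(M)=\frac{2^n}{n!\,{\rm v}_n}\int_M{\rm vol}_{1,h_1}\cdot\ldots\cdot{\rm vol}_{1,h_n}.$$
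\end{definition}

\noindent
{\it Proof of Theorem\,\ref{riemann}.}
The pull-back of ${\rm vol}_{n_i,g_i}$ to $M$ is ${\rm vol}_{n_i,g_i^*}$.
By (\ref{crofton}), (\ref{pull}) and Lemma\,\ref{power},
$$\mathfrak M(M)=\int_M\prod_{i=1}^mC_i\,{\rm vol}_{n_i,g_i^*}
=2^n\prod_{i=1}^m\frac{C_i}{n_i!\,{\rm v}_{n_i}}\cdot
\int_M\prod_{i=1}^m{\rm vol}_{1,g_i^*}^{n_i}.$$
By Def.\,\ref{defmixed}, the last integral is $2^{-n}n!\,{\rm v}_n\,{\rm vol}_{g^*}(M)$.
\hfill$\square$

\section{Examples}\label{examples}

Formula (\ref{hit}) also supplies the constants $C_i$ in the two examples of \cite{AK}. In both of
them $M$ is an $n$-dimensional submanifold of a product of $n$ factors.

\medskip
\noindent
{\it The product of Euclidean spaces.}
The hyperplane data in the proof of Lemma\,\ref{power} are translation invariant, so their Crofton
density is $\kappa_1$ times the length at every point. After dividing $\mu$ by $\kappa_1$, we have
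$C_i=1$, and Theorem\,\ref{riemann} gives
$$\mathfrak M(M)=\frac{n!\,{\rm v}_n}{2^n}\,{\rm vol}_{g^*}(M).$$

\medskip
\noindent
{\it The product of spheres.}
Let $Y=\Gamma=S^d$ and $Y_\gamma=S^d\cap\gamma^\perp$, and let $\mu$ be the invariant probability
measure, so that $\rho=1/(2\pi{\rm v}_{d-1})$. Then $F_y$ is the unit sphere of $T_yY=y^\perp$, and
$N_\gamma={\mathbb R}y$. Take $\varphi={\rm id}$. Differentiating $\langle y,\gamma\rangle=0$, we get
$A_\gamma v=-\langle\gamma,v\rangle\,y$. So great hyperspheres linearize to the affine hyperplanes
of $T_yY$. By (\ref{hit}),
$$\Omega_y(v)=\rho\int_{F_y}|\langle\gamma,v\rangle|\,d\gamma=\frac{|v|}{\pi}.$$
Thus $C_i=1/\pi$, and for a product of spheres Theorem\,\ref{riemann} gives
$$\mathfrak M(M)=\frac{n!\,{\rm v}_n}{(2\pi)^n}\,{\rm vol}_{g^*}(M).$$

\begin{thebibliography}{9}

\bibitem{AK18} D.\,Akhiezer, B.\,Kazarnovskii,
{\it Average number of zeros and mixed symplectic volume of Finsler sets},
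Geom. Funct. Anal. 28 (2018), pp.\,1517--1547.

\bibitem{AK19} D.\,Akhiezer, B.\,Kazarnovskii,
{\it The ring of normal densities, Gelfand transform and smooth BKK-type theorems},
arXiv:1907.00633.

\bibitem{AK} D.\,Akhiezer, B.\,Kazarnovskii,
{\it Crofton formulae for products},
Mosc. Math. J. 22, no.\,3 (2022), pp.\,377--392. We refer to the version arXiv:2011.04294.

\bibitem{PF} J.\,C.\,\'Alvarez Paiva, E.\,Fernandes,
{\it Gelfand transforms and Crofton formulas},
Selecta Math. 13, no.\,3 (2008), pp.\,369--390.

\bibitem{BBLM} P.\,Breiding, P.\,B\"urgisser, A.\,Lerario, L.\,Mathis,
{\it The zonoid algebra, generalized mixed volumes, and random determinants},
Adv. Math. 402 (2022); arXiv:2109.14996.

\bibitem{BBLM2} P.\,Breiding, P.\,B\"urgisser, A.\,Lerario, L.\,Mathis,
{\it Probabilistic intersection theory in Riemannian homogeneous spaces},
arXiv:2502.08256.

\bibitem{Ka} B.\,Kazarnovskii,
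{\it Average number of solutions}, arXiv:1910.00691.

\bibitem{MS} L.\,Mathis, M.\,Stecconi,
{\it Expectation of a random submanifold: the zonoid section}, arXiv:2210.11214.

\bibitem{ZK} D.\,Zaporozhets, Z.\,Kabluchko,
{\it Random determinants, mixed volumes of ellipsoids, and zeros of Gaussian random fields},
J. Math. Sci. 199, no.\,2 (2014), pp.\,168--173.

\end{thebibliography}
\end{document}
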